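\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\oS}{\overline S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf \# #1}}

\title[Exact propagation laws for ignition equations]{Exact propagation laws for ignition equations\\ with an arbitrary symmetric jump kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We locate, to leading order, the accelerating fronts of integro-differential equations of ignition type, for every symmetric L\'evy measure. Acceleration occurs exactly when the large jumps have no first moment. The level sets then follow a recursion which involves the nonlinearity only through its ignition threshold $\theta$. For kernels equivalent to a multiple of $|y|^{-1-2s}$ with $s<\frac12$, the rescaled solution converges to a self-similar profile that jumps from $1$ to $\theta$. For the half-Laplacian, every level set is equivalent to $t\ln t/(\pi|\ln(1-\theta)|)$.
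\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Combustion with long-range transport is commonly described by the Cauchy problem
\begin{equation}\label{ceq}
\begin{cases}
\partial_tu-\D[u]=f(u)&\text{on }\R^+\times\R,\\
u(0,\cdot)=u_0,
\end{cases}
\qquad \D[\psi]=P.V.\int_\R[\psi(\cdot-y)-\psi(\cdot)]\,\nu(\mathrm dy),
\end{equation}
where $f$ vanishes below a threshold $\theta$. When the jump measure $\nu$ has heavy tails, the burnt region may grow faster than linearly in time. No travelling wave is then available to tell where the front is.

For $\D=-(-\Delta)^s$, travelling waves exist when $s>\frac12$ \cite{MRS} and do not exist when $s\le\frac12$ \cite{GH}. Bouin and Coville \cite{BC} constructed waves for diffuse measures with a first moment at infinity. For $s<\frac12$, Zhang and Zlato\v s \cite{ZZ} proved that the front position is of order $t^{1/2s}$; see also \cite{CGZ,BCL}. The closest work to ours is that of Bouin, Coville and Zhang \cite{BCZ}. They treat L\'evy measures $\nu=J(y)\dd y$ such that
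\begin{equation}\label{alg}
J(y)\asymp|y|^{-1-2s}\quad\text{for large }|y|,
\end{equation}
and obtain the orders $t^{1/2s}$, $t\ln t$ and $t$ for $s<\frac12$, $s=\frac12$ and $s>\frac12$. All these acceleration results assume power-like tails and leave a multiplicative gap between the two bounds. Exact constants are known for a different model, the nonlocal Fisher--KPP equation with free boundaries, in which the boundary velocity is prescribed by a flux \cite{DN,CDN}.

The purpose of this paper is to close the gap for \eqref{ceq} and to remove the assumption on the tails. The measure may be singular, atomic or lacunary. The hypotheses on $f$ and $u_0$ are those of \cite{BCZ}.

\begin{hypothesis}\label{h1}
The measure $\nu\ne0$ on $\R\setminus\{0\}$ is nonnegative and symmetric, and $\int\min\{1,y^2\}\,\nu(\mathrm dy)<\infty$.
\end{hypothesis}
\begin{hypothesis}\label{h2}
The function $f$ is Lipschitz on $[0,1]$. For some $\theta\in(0,1)$, it is positive on $(\theta,1)$ and zero elsewhere.
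\end{hypothesis}
\begin{hypothesis}\label{h3}
The function $u_0$ is uniformly continuous, and $\theta_0\mathbf 1_{(-\infty,0]}\le u_0\le\mathbf 1_{(-\infty,\xi]}$ for some $\theta_0\in(\theta,1]$ and $\xi>0$.
\end{hypothesis}

These hypotheses are in force throughout, and $u$ is the mild solution of \eqref{ceq}. It is continuous and takes values in $[0,1]$. For $\lambda\in(0,1)$, we set
\[
X_\lambda(t)=\sup\{x:u(t,x)\ge\lambda\},\qquad X^-_\lambda(t)=\inf\{x:u(t,x)<\lambda\},\qquad\lambda_*=\min\{\lambda,\theta\}.
\]
One has $X_\lambda^-\le X_\lambda$, and our lower bounds are proved for $X_\lambda^-$. Thus \emph{every result stated for $X_\lambda$ also holds for $X_\lambda^-$}. The tail of $\nu$, its truncated moment and the associated length scale are
\[
H(r)=\nu((r,\infty)),\qquad M(r)=\int_{(0,\infty)}\min\{y^2,y,r\}\,\nu(\mathrm dy),\qquad R(t)=\max\{r\ge0:r=tM(r)\}.
\]
Note that $M(\infty)=\infty$ if and only if $\int_{|y|>1}|y|\,\nu(\mathrm dy)=\infty$.

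Let $S$ be the L\'evy process generated by $\D$, with $S_0=0$, and let $\oS_t=\sup_{[0,t]}S$. For a random variable $Z$, write $Q_\ell(Z)=\min\{x:\PP(Z>x)\le\ell\}$. We define the \emph{reference front} by
\begin{equation}\label{rec}
b_0=0,\qquad Z_n=\max_{1\le k\le n}\big(b_{n-k}+\oS_k\big),\qquad b_n=Q_\theta(Z_n),\qquad b_n^\lambda=Q_{\lambda_*}(Z_n).
\end{equation}
In words, the temperature is held at $1$ behind the front and solves the linear equation ahead of it. At integer times, the front is moved to the level $\theta$. The sequence $(b_n)$ depends only on $\nu$ and $\theta$.

\begin{theorem}\label{main}
Let $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] There is $A\ge1$ such that $R(t/A)\le X_\lambda(t)\le R(At)$ for large $t$. In particular, $X_\lambda(t)\asymp t$ if $M(\infty)<\infty$, and $X_\lambda(t)/t\to\infty$ otherwise.
\item[(ii)] If $M(\infty)=\infty$, then for every $\eps\in(0,1)$ and all large $t$,
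\[
(1-\eps)\,b^\lambda_{\lfloor(1-\eps)t\rfloor}\le X_\lambda(t)\le(1+\eps)\,b^\lambda_{\lfloor(1+\eps)t\rfloor}.
\]
\end{itemize}
\end{theorem}

Under \eqref{alg}, part (i) is the main theorem of \cite{BCZ}. For general kernels, it confirms the role of the truncated first moment, which was put forward there as a heuristic. Part (ii) says that an accelerating front forgets $u_0$, and forgets everything about $f$ except $\theta$.

The recursion can be solved asymptotically for all regularly varying tails. For $0<s<\frac12$, let $\Sigma$ be the symmetric stable process with L\'evy density $2s(1-2s)|y|^{-1-2s}$. Define $c_\theta>0$ and $U$ by
\begin{equation}\label{defU}
\PP\Big(\sup_{0<\tau\le1}\frac{\Sigma_\tau}{1-(1-\tau)^{1/2s}}>c_\theta\Big)=\theta,\qquad
U(x)=\PP\Big(\sup_{0\le\tau\le1}\big[c_\theta(1-\tau)^{1/2s}+\Sigma_\tau\big]>x\Big).
\end{equation}
By Lemma \ref{stable} below, $c_\theta$ is well defined, $U=1$ on $(-\infty,c_\theta)$, and $U$ is a decreasing bijection from $[c_\theta,\infty)$ onto $(0,\theta]$. Let $c_\lambda$ be the solution of $U(c_\lambda)=\lambda_*$.

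\begin{theorem}\label{explicit}
Let $\lambda\in(0,1)$. The following limits hold as $t\to\infty$.
\begin{itemize}
\item[(i)] If $H$ is regularly varying of index $-2s$ with $0<s<\frac12$, then
\[
X_\lambda(t)\sim c_\lambda R(t),\qquad\text{and}\qquad u(t,R(t)x)\to U(x)\quad\text{for all }x\ne c_\theta.
\]
\item[(ii)] If $H$ is slowly varying, then $tH(X_\lambda(t))\to p$, where $\frac1\pi\int_0^\pi e^{-2p\sin^2\vartheta}\dd\vartheta=1-\lambda_*$.
\item[(iii)] If $M$ is slowly varying and unbounded, then
\[
X_\lambda(t)\sim\frac{R(t)}{|\ln(1-\theta)|}.
\]
\end{itemize}
\end{theorem}

For instance, if $J(y)\sim j|y|^{-1-2s}$ with $s<\frac12$, then (i) applies with $R(t)\sim\big(\frac{jt}{2s(1-2s)}\big)^{1/2s}$. Case (iii) includes every tail of index $-1$ with $M(\infty)=\infty$. For the kernels of \cite{BCZ}, an equivalent is available even without regular variation.

\begin{corollary}\label{cor}
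Assume \eqref{alg} and let $\lambda\in(0,1)$. Then
\[
X_\lambda(t)\sim b^\lambda_{\lfloor t\rfloor}\quad\text{if }0<s<\tfrac12,\qquad\qquad
X_\lambda(t)\sim\frac{t}{|\ln(1-\theta)|}\int_1^tyJ(y)\dd y\quad\text{if }s=\tfrac12.
\]
In particular, $X_\lambda(t)\sim\dfrac{t\ln t}{\pi|\ln(1-\theta)|}$ when $\D=-(-\Delta)^{1/2}$.
\end{corollary}

Two limitations should be noted. When $M(\infty)<\infty$, we only prove the order $t$, and we refer to \cite{BC} for the travelling waves of that regime. Also, for a general kernel we do not claim that the factors $1\pm\eps$ can be removed from the time index in Theorem \ref{main}(ii).

The constant in the critical case has a simple explanation. The temperature just ahead of the front is roughly the probability that a path of $S$, run backwards in time, meets the burnt region. If the front has a large speed $c$, this requires a jump larger than $c\tau$ at some time $\tau\le t$. The number of such jumps is Poisson, with mean close to $M(ct)/c$. The front therefore selects the speed for which $1-e^{-M(ct)/c}=\theta$.

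The proofs follow this picture and use crossing probabilities in place of the explicit sub- and supersolutions of \cite{ZZ,BCZ}. Discrete barriers that are cut at a quantile are familiar from branching particle systems with selection \cite{DFPS}. The main difficulty here is that \eqref{rec} sits exactly at the threshold, whereas a comparison with $u$ needs some room above or below $\theta$. Proposition \ref{gain} provides this room. It shows that a small dilation of space and time increases a crossing probability by a definite amount, uniformly in $\nu$.

Section \ref{s2} contains the estimates on $S$, and Section \ref{s3} proves Theorem \ref{main}. Theorem \ref{explicit} and Corollary \ref{cor} are proved in Section \ref{s4} for $s<\frac12$ and in Section \ref{s5} for $s=\frac12$.

\section{Preliminaries: crossing estimates for the jump process}\label{s2}

The function $M$ is continuous, nondecreasing and concave, with $M(0)=0$ and $M(r)=o(r)$ at infinity. For $r\ge1$, we have $M(r)=M(1)+\int_1^rH$ and $rH(r)\le M(r)$. It follows that $R(t)\to\infty$, that $R(t)/t=M(R(t))$ is nondecreasing with limit $M(\infty)$, and that $M(r)\le r/t$ for $r\ge R(t)$.

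The jumps $(\tau,y)$ of $S$ form a Poisson process with intensity $\mathrm d\tau\,\nu(\mathrm dy)$. The \emph{mass} of a set refers to this measure. If a Borel set $E$ is invariant under $y\mapsto-y$, we denote by $S^E$ the process obtained by keeping only the jumps in $E$. Disjoint sets give independent processes. We write $\varphi(\tau)=\max\{\tau,1\}$ and, for $g=(g_1,\dots,g_n)$,
\[
\pi_h(g)=\PP\big(\exists k\le n:\ \oS_{kh}>g_k\big),\qquad\Pi(C,n)=\PP\big(\exists k\le n:\ \oS_k>Ck\big).
\]

\subsection{An estimate from below}

\begin{lemma}\label{below}
If $C\ge1$ and $M(C)\le C$, then $1-\Pi(C,n)\le2\big(M(Cn)/C\big)^{-1/(8e)}$ for all $n\ge1$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{below}}]
Let $T=\inf\{k\ge1:S_k>Ck\}$. The Sparre Andersen identity \cite[XII.7, Theorem 1]{Feller} for the random walk $S_k-Ck$ reads $1-\EE z^T=\exp\big(-\sum_{k\ge1}\frac{z^k}k\PP(S_k>Ck)\big)$ for $0<z<1$. The choice $z=e^{-1/n}$ gives
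\[
1-\Pi(C,n)\le\PP(T>n)\le2\exp\Big(-\frac1e\sum_{k\le n}\frac{\PP(S_k>Ck)}k\Big).
\]
Condition on the existence of a jump of modulus larger than $Ck$ before time $k$. The first such jump is positive with probability $\frac12$. Independently of its sign, the rest of $S_k$ is symmetric. Hence
\[
\PP(S_k>Ck)\ge\tfrac14\big(1-e^{-2kH(Ck)}\big)\ge\tfrac18\min\{1,kH(Ck)\}.
\]
Let $F_k=1+\sum_{j=1}^kH(Cj)$. Since $H$ is nonincreasing and $H(C)\le1$, we have $\max\{1,kH(Ck)\}\le F_{k-1}$. Thus
\[
\sum_{k\le n}\frac{\min\{1,kH(Ck)\}}k\ge\sum_{k\le n}\frac{F_k-F_{k-1}}{F_{k-1}}\ge\ln F_n.
\]
Finally, $F_n\ge1+(M(Cn)-M(C))/C\ge M(Cn)/C$.
\end{proof}

\subsection{Estimates from above}

Part (ii) below is an inequality of H\'ajek--R\'enyi type.

\begin{lemma}\label{above}
Let $c,t\ge1$ and $A>0$, and let $E$ be invariant under $y\mapsto-y$.
\begin{itemize}
\item[(i)] The set $\{\tau\le t,\ |y|>c\varphi(\tau)\}$ has mass at most $2M(ct)/c$.
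\item[(ii)] If $E$ does not meet this set, then $\PP(\exists\tau\le t:|S^E_\tau|>A\varphi(\tau))\le16cM(ct)/A^2$.
\item[(iii)] In all cases, $\PP(\exists\tau\le t:|S^E_\tau|>c\varphi(\tau))\le18M(ct)/c$. In particular,
\begin{equation}\label{line}
\Pi(c,n)\le18M(cn)/c.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{above}}]
The mass in (i) equals $2\int_{y>c}\min\{y/c,t\}\,\nu(\mathrm dy)\le2M(ct)/c$. For (ii), consider the martingale $Y_\tau=\int_0^\tau\varphi^{-1}\dd S^E$. For $0<y\le ct$, we have
\[
y^2\int_0^\infty\mathbf 1_{\{y\le c\varphi(r)\}}\frac{\mathrm dr}{\varphi(r)^2}\le2\min\{y^2,cy\}\le2c\min\{y^2,y,ct\}.
\]
Hence $\EE Y_t^2\le4cM(ct)$. Moreover, $S^E_\tau=\varphi(\tau)Y_\tau-\int_0^\tau Y\dd\varphi$, so $|S^E_\tau|\le2\varphi(\tau)\sup_{[0,t]}|Y|$. Doob's inequality gives (ii). Part (iii) follows by adding (i) and (ii) with $A=c$.
\end{proof}

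\subsection{The effect of a dilation}

\begin{proposition}\label{gain}
Let $a\in(0,1)$, $\kappa\in(1,2]$ and $\Lambda\ge1$. There are $\delta\in(0,a)$ and $C_*$, depending only on these three numbers, with the following property. If $h\in(0,1]$, $C\ge C_*$, $M(Cn)\le\Lambda C$, and $g_k\ge Ck$ for $1\le k\le n$, then
\[
\pi_h(g)\ge a\quad\Longrightarrow\quad\pi_{\kappa h}(g/\kappa)\ge\pi_h(g)+\delta.
\]
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{gain}}]
Replacing $\nu$ by $h\nu$, we may assume $h=1$. Let $\mathcal A\subset\mathcal A'$ be the events defining $\pi_1(g)$ and $\pi_\kappa(g/\kappa)$. We must bound $\PP(\mathcal A'\setminus\mathcal A)$ from below. Set
\[
d=\frac{1-\kappa^{-1}}2,\qquad\eta=\frac{ad^2}{128\Lambda},\qquad v=\frac a{144\Lambda},\qquad C_*=\frac1\eta.
\]
For a path $\omega$, define
\[
V(\omega)=\min_{1\le k\le n}\frac1k\inf\{\tau:\omega(\tau)>(1-d)g_k\}\in[0,\infty].
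\]

\step{Step 1: reduction to finitely many jumps.}
For $q\ge1$, let
\[
D_q=\{\tau\le2nq,\ |y|>\eta C\varphi(\tau/q)\},\quad\omega^q=S^{D_q},\quad
\Omega_q=\big\{|S-\omega^q|\le\tfrac{dC}2\varphi\text{ on }[0,2n]\big\}.
\]
The event $\Omega_q$ is independent of $\omega^q$. Lemma \ref{above}(ii) with $c=\eta C$ gives $\PP(\Omega_q^c)\le64\eta\Lambda/d^2=a/2$. On $\Omega_q$, we have $|S-\omega^q|\le dg_k$ on $[0,2k]$ for each $k\le n$. Since $1-2d=1/\kappa$, it follows that
\begin{equation}\label{incl}
\mathcal A\cap\Omega_q\subset\{V(\omega^q)\le1\},\qquad\{V(\omega^q)<\kappa\}\cap\Omega_q\subset\mathcal A'.
\end{equation}
Consequently, for every $q\ge1$,
\begin{equation}\label{band}
\PP(\mathcal A'\setminus\mathcal A)\ge\tfrac12\,\PP\big(1<V(\omega^q)<\kappa\big).
\end{equation}

\step{Step 2: choice of $q$.}
By \eqref{incl}, $\PP(V(\omega^1)\le1)\ge a/2$. If $V(\omega^1)<v$, then $\omega^1(v\tau)>\frac C2\varphi(\tau)$ for some $\tau\le n$. By Lemma \ref{above}(iii) for the measure $v\nu$, this has probability at most $36v\Lambda=a/4$. Thus $\PP(v\le V(\omega^1)\le1)\ge a/4$.

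Cover $[v,1]$ by intervals $(1/q_i,\kappa/q_i)$ with $1<q_1<\dots<q_I$, chosen in terms of $v$ and $\kappa$ only. For one of these values $q=q_i$,
\[
\PP\big(1<qV(\omega^1)<\kappa\big)\ge\frac a{4I}.
\]

\step{Step 3: change of intensity.}
The jumps of $\omega^q(q\,\cdot)$ form a Poisson process on $D_1$ with intensity $q\dd\tau\,\nu(\mathrm dy)$. This is the superposition of a copy of the jumps of $\omega^1$ and of an independent Poisson process. By Lemma \ref{above}(i), the latter is empty with probability at least $e^{-2q\Lambda/\eta}$. Since $V(\omega^q)=qV(\omega^q(q\,\cdot))$, we obtain
\[
\PP\big(1<V(\omega^q)<\kappa\big)\ge\frac a{4I}\,e^{-2q_I\Lambda/\eta}.
\]
Together with \eqref{band}, this proves the proposition.
\end{proof}

\section{The case of a general kernel}\label{s3}

\subsection{Properties of the reference front}

For a sequence $B$ and a time step $h>0$, set
\[
Z_n^h[B]=\max_{1\le k\le n}\big(B_{n-k}+\oS_{kh}\big),\qquad Z_n[B]=Z_n^1[B].
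\]
Recall that $\PP(Z>Q_\ell(Z))\le\ell\le\PP(Z\ge Q_\ell(Z))$. Since $Z_n\ge b_{n-1}$, the sequence $b_n$ is nondecreasing. So are $Z_n$ and $b_n^\lambda$, and $b_n^\lambda\ge b_n$.

\begin{lemma}\label{comp}
Let $C>0$, and let $n_0,K\ge1$ be integers.
\begin{itemize}
\item[(i)] If $B_j\ge b_j$ for $j<n_0$ and $\PP(Z_n[B]>B_n)\le\theta$ for $n_0\le n\le N$, then $B_n\ge b_n$ for $n\le N$. If instead $B_j\le b_j$ for $j<n_0$ and these probabilities exceed $\theta$, then $B_n\le b_n$ for $n\le N$.
\item[(ii)] If $\Pi(C,n)\le\lambda_*$, then $b_j^\lambda\le Cj$ for $1\le j\le n$.
\item[(iii)] Assume $\Pi(C,K)>\theta$. Define $\beta_n=Cn$ for $n<K$ and $\beta_n=Q_\theta(Z_n[\beta])$ for $n\ge K$. Then, for all $n\ge1$,
\[
\beta_n-\beta_{n-1}\ge C,\qquad Z_{n+K}[\beta]\ge Z_n,\qquad b_n\ge C(n-K).
\]
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{comp}}]
Part (i) follows by induction, because $Z_n[B]$ is nondecreasing in $B$. For (ii), apply (i) to $B_j=Cj$. This gives $b_j\le Cj$, and then $\PP(Z_j>Cj)\le\Pi(C,j)\le\lambda_*$.

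In (iii), the assumption gives $\beta_K\ge CK$. If $n>K$ and all earlier increments are at least $C$, then $Z_n[\beta]\ge Z_{n-1}[\beta]+C$, so that $\beta_n\ge\beta_{n-1}+C$. The same monotonicity gives, by induction, $b_n\le\beta_{n+K}$ and $\beta_n\le b_n+CK$. These imply the last two claims.
\end{proof}

Assume that $M(\infty)=\infty$. Fix $\Lambda_0\ge1$ with $2\Lambda_0^{-1/(8e)}<1-\theta$, and set $C_K=R(K/\Lambda_0)/K$. By the definition of $R$ and Lemma \ref{below},
\begin{equation}\label{CK}
C_K\to\infty,\qquad M(C_KK)=\Lambda_0C_K,\qquad\Pi(C_K,K)>\theta\quad\text{for large }K.
\end{equation}
Apply Lemma \ref{comp}(iii) with $K=\lfloor n/2\rfloor$ and $C=C_K$. Then apply Lemma \ref{comp}(ii) and \eqref{line} with $Cn=R(18n/\lambda_*)$. For large $n$, we get
\begin{equation}\label{order}
R\Big(\frac n{3\Lambda_0}\Big)\le b_n\le b_n^\lambda\le R\Big(\frac{18n}{\lambda_*}\Big).
\end{equation}

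\subsection{Two properties of the solution}

Let $P_r\psi(x)=\EE\psi(x-S_r)$, and let $\rho$ be the Lipschitz constant of $f$. Any two mild solutions $v,w$ satisfy
\begin{equation}\label{gron}
(v-w)^+(r,\cdot)\le e^{\rho r}P_r\big[(v-w)^+(0,\cdot)\big].
\end{equation}
Indeed, $z\mapsto f(z)+\rho z$ is nondecreasing and $2\rho$-Lipschitz. By Duhamel's formula, $\psi(r)=e^{\rho r}(v-w)^+(r,\cdot)$ satisfies $\psi(r)\le P_r\psi(0)+2\rho\int_0^rP_{r-r'}\psi(r')\dd r'$. Iterating this inequality gives \eqref{gron}.

Next, for fixed $(t,x)$, the process
\begin{equation}\label{mart}
u(t-\tau,x-S_\tau)+\int_0^\tau f\big(u(t-r,x-S_r)\big)\dd r,\qquad0\le\tau\le t,
\end{equation}
is a bounded right-continuous martingale. Indeed, by Duhamel's formula and the Markov property, it is the conditional expectation of its terminal value. As $f\ge0$, the process $u(t-\tau,x-S_\tau)$ is a nonnegative supermartingale.

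\subsection{Construction of a lower barrier}

\begin{proposition}\label{sub}
Let $\theta'\in(\theta,\theta_0)$, $\mu\in(0,1)$ and $h>0$. There are an integer $m\ge1$ and $L>0$ with the following property. Let $B$ be nondecreasing, let $m<K\le N$, and assume that
\[
B_{K-1}\le-LK,\qquad\mu\,\PP\big(Z^h_{n-m}[B]>B_n+L\big)\ge\theta'\quad\text{for }K\le n\le N.
\]
Then, for $t\in[Nh,(N+1)h]$ and $x\in\R$,
\begin{equation}\label{subeq}
u(t,x)\ge\mu\,\PP\big(Z^h_{N-m}[B]>x+L\big).
\end{equation}
In particular, $X^-_\mu(t)\ge B_{N-m-1}-L$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{sub}}]
The solution of $z'=f(z)$, $z(0)=\theta'$, increases strictly to $1$. Choose $m$ with $z(mh)>\mu$, and then $L$ with
\[
e^{\rho(m+2)h}\,\PP\big(\oS_{(m+2)h}>L\big)\le\min\{z(h)-\theta',\,z(mh)-\mu\}.
\]
Suppose that $u(jh,\cdot)\ge\theta'$ on $(-\infty,y]$. Applying \eqref{gron} to $z$ and $u(jh+\cdot,\cdot)$, we find on $(-\infty,y-L]$ that
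\begin{equation}\label{ign}
u((j+1)h,\cdot)\ge\theta',\qquad u(r,\cdot)\ge\mu\quad\text{for }r\in[(j+m)h,(j+m+2)h].
\end{equation}

We show by induction that $u(jh,\cdot)\ge\theta'$ on $(-\infty,B_j]$ for $j\le N$. The first part of \eqref{ign} gives this inequality on $(-\infty,-jL]$, which settles the case $j<K$.

Assume the claim for $j<n$, where $K\le n\le N$, and let $t\in[nh,(n+1)h]$. Suppose that $Z^h_{n-m}[B]>x+L$. As $B$ is nondecreasing, there are $k\le n-m$ and $\tau\in[(k-1)h,kh]$ such that $x-S_\tau<B_{n-m-k}-L$. Then \eqref{ign} with $j=n-m-k$ gives $u(t-\tau,x-S_\tau)\ge\mu$. The maximal inequality for nonnegative supermartingales now yields \eqref{subeq} with $n$ in place of $N$. Taking $t=nh$ and $x\le B_n$ completes the induction. The last assertion holds because $Z^h_{N-m}[B]\ge B_{N-m-1}$.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem \ref{main}(ii)}]
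Fix $\kappa\in(1,\frac54)$. For large $t$, set
\[
h=\kappa^2,\qquad N=\lfloor t/h\rfloor,\qquad K=\lceil(\kappa-1)N\rceil,\qquad C=C_K.
\]
By \eqref{CK} and concavity, $C\to\infty$ and $M(CN)\le\Lambda_0C/(\kappa-1)$. Let $\beta$ be given by Lemma \ref{comp}(iii).

\step{Step 1: room above the threshold.}
For $\ell\in\{\theta,\lambda_*\}$ and $K\le n\le N$, let $\beta_n^\ell=Q_\ell(Z_n[\beta])$ and $g_k=\beta_n^\ell-\beta_{n-k}$. Then $g_k\ge Ck>0$, and
\[
\pi_1(g/\kappa)\ge\PP\big(Z_n[\beta]\ge\beta_n^\ell\big)\ge\ell.
\]
Apply Proposition \ref{gain} to $g/\kappa$, with $C/\kappa$ in place of $C$, $a=\lambda_*$ and $\Lambda=\kappa\Lambda_0/(\kappa-1)$. It gives $\delta>0$, independent of $t$ and $n$, such that $\pi_\kappa(g/\kappa^2)\ge\ell+\delta$.

\step{Step 2: absorbing the ignition delay.}
Choose $\theta'\in(\theta,\theta_0)$ with $\theta'\le\theta+\delta/4$, and $\mu\in(\lambda,1)$ with $\mu\ge1-\delta/4$. Let $m,L$ be given by Proposition \ref{sub}. Set $k_0=\lceil m\kappa/(\kappa-1)\rceil$, so that $(k-m)h\ge\kappa k$ for $k\ge k_0$. For large $t$, we have
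\[
\PP\big(\oS_{\kappa k_0}>C/\kappa^2\big)\le\delta/2,\qquad(\kappa^{-2}-\kappa^{-3})C\ge L.
\]
Define $B_n=\kappa^{-3}(\beta_n-2CK)$ and $x_n^\ell=\kappa^{-3}(\beta_n^\ell-2CK)$. Then $x_n^\ell+L-B_{n-k}\le g_k/\kappa^2$, and therefore
\[
\PP\big(Z^h_{n-m}[B]>x_n^\ell+L\big)\ge\PP\big(\exists k\in[k_0,n]:\oS_{\kappa k}>g_k/\kappa^2\big)\ge\ell+\delta/2.
\]
After multiplication by $\mu$, the left-hand side is still at least $\ell+\delta/4$.

\step{Step 3: conclusion.}
We have $x_n^\theta=B_n$ and $B_{K-1}\le-\kappa^{-3}CK\le-LK$, so Proposition \ref{sub} applies. It gives $X_\lambda^-(t)\ge x_N^{\lambda}$ if $\lambda\le\theta$, and $X_\lambda^-(t)\ge B_{N'}-L$ if $\lambda>\theta$, where $N'=N-m-1$. By Lemma \ref{comp}(iii), $\beta^{\lambda_*}_{N'}\ge\max\{CN',b^\lambda_{N'-K}\}$. In both cases,
\[
X_\lambda^-(t)\ge x_{N'}^{\lambda_*}-L\ge\kappa^{-3}\Big(1-\frac{2K}{N'}\Big)b^\lambda_{N'-K}-L.
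\]
As $t\to\infty$, we have $K/N'\to\kappa-1$ and $(N'-K)/t\to(2-\kappa)/\kappa^2$. It remains to take $\kappa$ close to $1$.
\end{proof}

\subsection{Construction of an upper barrier}

\begin{proposition}\label{super}
Let $\theta'\in(0,\theta)$. There is $L>0$ with the following property. Let $h\in(0,1]$, let $B$ be nondecreasing with $B_0\ge\xi$, and assume that
\[
\PP\big(Z_n^h[B]+L>B_n\big)\le\theta'\quad\text{for }1\le n<N.
\]
Then $u(t,x)\le\PP(Z_N^h[B]+L>x)$ for $t\le Nh$ and $x\in\R$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{super}}]
Choose $L$ with $e^\rho\,\PP(\oS_1\ge L)\le\theta-\theta'$. Let $n\le N$, and assume that $u(jh,\cdot)\le\theta'$ on $(B_j,\infty)$ for all $j<n$. This holds for $n=1$. The constant $\theta'$ is a solution, so \eqref{gron} and the monotonicity of $B$ give
\begin{equation}\label{cold}
u\le\theta\quad\text{on }[0,(j+1)h]\times[B_j+L,\infty),\qquad j<n.
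\end{equation}
Let $t\le nh$. Let $T$ be the infimum of the times $\tau\le t$ at which $f(u(t-\tau,x-S_\tau))>0$, with $T=t$ if there is none. Optional stopping in \eqref{mart} gives $u(t,x)=\EE u(t-T,x-S_T)$.

On the event $\{Z_n^h[B]+L\le x\}$, we have $x-S_\tau\ge B_{n-k}+L$ and $t-\tau\le(n-k+1)h$ whenever $\tau\in[(k-1)h,kh]$. Hence $T=t$ by \eqref{cold}. Moreover, $u_0(x-S_t)=0$, because $x-S_t>\xi$. Since $u\le1$, we obtain $u(t,x)\le\PP(Z_n^h[B]+L>x)$. For $n<N$, this gives $u(nh,\cdot)\le\theta'$ on $(B_n,\infty)$, and the induction continues. For $n=N$, it is the claim.
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{main}(ii)}]
Fix $\kappa\in(1,2)$. For large $t$, set
\[
h=1/\kappa,\qquad N=\lceil\kappa t\rceil,\qquad C=(\kappa-1)b_N/N.
\]
By \eqref{order}, $C\to\infty$ and $M(CN)\le M(b_N)\le3\Lambda_0b_N/N=3\Lambda_0C/(\kappa-1)$.

For $\ell\in\{\theta,\lambda_*\}$ and $1\le n\le N$, let $g_k=b_n^\ell-b_{n-k}+Ck$. Then $g_k\ge Ck$ and $\pi_1(g)\le\PP(Z_n>b_n^\ell)\le\ell$. Apply Proposition \ref{gain} to $\kappa g$, with $a=\lambda_*/2$. Either $\pi_h(\kappa g)<a$, or $\pi_h(\kappa g)+\delta\le\pi_1(g)$. In both cases $\pi_h(\kappa g)\le\ell-\delta$, with $\delta$ independent of $t$ and $n$.

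Let $L$ be given by Proposition \ref{super} for $\theta'=\theta-\delta$. Define
\[
B_n=\xi+\kappa^2(b_n+Cn),\qquad x_n^\ell=\xi+\kappa^2(b_n^\ell+Cn).
\]
For large $t$, we have $(\kappa^2-\kappa)C\ge L$, and so
\[
\PP\big(Z_n^h[B]+L>x_n^\ell\big)=\pi_h(\kappa^2g-L)\le\pi_h(\kappa g)\le\ell-\delta.
\]
For $\ell=\theta$, this is the assumption of Proposition \ref{super}. For $\ell=\lambda_*$ and $n=N$, it then gives $u(t,x)<\lambda$ for $x\ge x_N^{\lambda_*}$. Hence $X_\lambda(t)\le\xi+\kappa^3b^\lambda_{\lceil\kappa t\rceil}$, and we take $\kappa$ close to $1$.
\end{proof}

\subsection{The order of propagation}

\begin{proof}[{\bf Proof of Theorem \ref{main}(i)}]
If $M(\infty)=\infty$, combine part (ii) with \eqref{order} and the inequality $R(At)\ge AR(t)$ for $A\ge1$. Assume now that $M(\infty)<\infty$, so that $R(t)\sim M(\infty)t$. We take $h=1$.

\step{Lower bound.}
Pick $\theta'\in(\theta,\theta_0)$ and $\mu\in(\max\{\lambda,\theta'\},1)$, and let $m,L$ be given by Proposition \ref{sub}. Since $S$ is symmetric and nonzero, $\oS_k\to\infty$ almost surely. Choose $k_0$ with $\mu\PP(\oS_{k_0}>L+1)\ge\theta'$. Set $K=k_0+m$ and $B_n=n/K-1-LK$. For $n\ge K$, we have $Z_{n-m}[B]\ge B_n-1+\oS_{k_0}$. Proposition \ref{sub} therefore gives $X_\lambda^-(t)\ge t/K-O(1)$.

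\step{Upper bound.}
Let $L$ be given by Proposition \ref{super} for $\theta'=\lambda_*/2$. Set $B_n=\xi+Cn$ with $C\ge\max\{2,2L,36M(\infty)/\theta'\}$. By \eqref{line}, $\PP(Z_n[B]+L>B_n)\le\Pi(C/2,n)\le\theta'$ for all $n$. Hence $X_\lambda(t)\le\xi+C\lceil t\rceil$.
\end{proof}

\section{The case \texorpdfstring{$s<\frac12$}{s<1/2}}\label{s4}

We write $\alpha=2s$ and use two classical facts \cite[\S1.5]{BGT}. If $F$ is regularly varying of index $\gamma>-1$, then $\int_1^rF\sim rF(r)/(1+\gamma)$ (Karamata's theorem). If $F$ is nondecreasing and regularly varying of index $\gamma>0$, then its inverse is regularly varying of index $1/\gamma$. Note that $R$ is the inverse of $r\mapsto r/M(r)$.

\subsection{Regularly varying tails}

Let $G(\tau)=1-(1-\tau)^{1/\alpha}$, so that $G(\tau)\ge\tau$. Denote by $W$ and $Z$ the first and second suprema in \eqref{defU}.

\begin{lemma}\label{stable}
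The map $c\mapsto\PP(W>c)$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$. Moreover, $U=1$ on $(-\infty,c_\theta)$, and $U$ is a decreasing bijection from $[c_\theta,\infty)$ onto $(0,\theta]$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{stable}}]
The ratios $|y|/\tau$, taken over the jumps of $\Sigma$ before time $1$, form a Poisson process with mean $2z^{-\alpha}$ on $(z,\infty)$. As $\alpha<1$, their sum is finite almost surely. It is also smaller than any given positive number with positive probability: exclude the points above a small level, and use Markov's inequality for the others. Since $\Sigma$ is the sum of its jumps, $\Sigma_\tau=o(\tau)$ as $\tau\to0$, and $W<\infty$. Symmetry and Blumenthal's zero-one law give $W>0$. Note also that $Z\ge c_\theta$ and $\{Z>c_\theta\}=\{W>c_\theta\}$.

It remains to prove continuity and strict monotonicity, first for $W$ and then for $Z$. The events $\{W>c\}$ and $\{Z>x\}$ say that $\Sigma$ goes above a curve $\Gamma$, namely $\Gamma=cG$ or $\Gamma=x-c_\theta+c_\theta G$.

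\step{Continuity.}
If $W=c>0$ or $Z=x>c_\theta$, then $\sup_{[\sigma,1]}(\Sigma-\Gamma)=0$ for some rational $\sigma>0$. This supremum is the sum of $\Sigma_\sigma$, which has a density, and of an independent variable. The event thus has probability zero.

\step{Strict monotonicity.}
Let $\Gamma_1<\Gamma_2$ on $(0,1]$ be two curves of the same family. Take $c>0$ with $\Gamma_1(\tau)\ge c\tau$, and let $3d=\min_{[1/2,1]}(\Gamma_2-\Gamma_1)$. With positive probability, exactly one jump satisfies $\tau\in[\frac12,1]$ and $d<y-\Gamma_1(\tau)<2d$, while the other jumps satisfy $\sum|y|/\tau<\min\{c,d\}$. Then $\Sigma$ goes above $\Gamma_1$ but not above $\Gamma_2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{explicit}(i)}]
We have $M(r)\sim rH(r)/(1-\alpha)$. Thus $R$ is regularly varying of index $1/\alpha$, and $nH(R(n)y)\to(1-\alpha)y^{-\alpha}$ for $y>0$. For fixed $\eps\in(0,1)$ and large $n$, we also have
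\[
n\int_{|y|\le\eps R(n)}y^2\,\nu(\mathrm dy)\le2n\eps R(n)M(R(n))=2\eps R(n)^2.
\]
By the L\'evy--Khintchine formula, $S_n/R(n)$ converges in law to $\Sigma_1$. By Skorokhod's theorem \cite[Theorem 15.17]{Kal}, L\'evy processes that converge in law at time $1$ have copies that converge locally uniformly, in probability. We apply this to $S_{n\cdot}/R(n)$ and $\Sigma$.

\step{The front.}
Let $W_n=\max_{k\le n}\oS_k/(R(n)-R(n-k))$ and $\sigma\in(0,1)$. The difference $R(n-k)/R(n)-(1-k/n)^{1/\alpha}$ tends to zero uniformly in $k$. Hence the maximum over $k>\sigma n$ converges in law to $\sup_{[\sigma,1]}\overline\Sigma/G$, which increases to $W$ as $\sigma\to0$.

Next, $R(n)-R(n-k)\ge kR(n)/n$. By \eqref{line}, the maximum over $k\le\sigma n$ exceeds a given $c>0$ with probability at most
\[
\frac{18M(c\sigma R(n))}{cM(R(n))}\longrightarrow18c^{-\alpha}\sigma^{1-\alpha}.
\]
Letting $\sigma\to0$, we conclude that $W_n\to W$ in law. Therefore
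\[
\PP\big(Z_n[cR]>cR(n)\big)=\PP(W_n>c)\to\PP(W>c).
\]
For $n_0$ large, apply Lemma \ref{comp}(i) to $B_n=cR(n)+b_{n_0}$ if $c>c_\theta$, and to $B_n=cR(n)-cR(n_0)$ if $c<c_\theta$. This gives $b_n\sim c_\theta R(n)$.

\step{The profile.}
Now $b_{n-k}/R(n)-c_\theta(1-k/n)^{1/\alpha}\to0$ uniformly in $k$, so $Z_n/R(n)\to Z$ in law. By Lemma \ref{stable}, $b_n^\lambda\sim c_\lambda R(n)$. Since $R$ is regularly varying, Theorem \ref{main}(ii) shows that $X_\lambda(t)/R(t)$ and $X^-_\lambda(t)/R(t)$ both tend to $c_\lambda$. As this holds for every $\lambda$, we get $u(t,R(t)x)\to U(x)$ for $x\ne c_\theta$.
\end{proof}

\subsection{Kernels with two-sided algebraic bounds}

\begin{proof}[{\bf Proof of Corollary \ref{cor} for $s<\frac12$}]
Here $M(r)\asymp r^{1-\alpha}$, and $b_n^\lambda\asymp n^{1/\alpha}$ by \eqref{order}. Fix $\gamma>0$ and set $d=\gamma n^{1/\alpha}$. In view of Theorem \ref{main}(ii), it suffices to find $\eps>0$ such that, for large $n$,
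\begin{equation}\label{equi}
b^\lambda_{n+\lceil\eps n\rceil}\le b_n^\lambda+4d.
\end{equation}

\step{Step 1: the profile is not flat.}
By \eqref{alg}, the mass of
\[
E=\{(\tau,y):\tau\le n,\ d<b_{n-\lceil\tau\rceil}+y-b_n^\lambda\le2d\}
\]
lies between two positive constants independent of $n$. Fix $\eta\in(0,1)$ so small that $2n\eta dM(\eta d)\le d^2/2$ for large $n$. By Doob's inequality, the jumps of modulus at most $\eta d$ have a sum that stays in $[-d,d]$ up to time $n$, with probability at least $\frac12$. The larger jumps before time $n$ have bounded mass.

Thus, with probability at least some $\delta>0$, the small jumps behave as above, there is exactly one larger jump, and it lies in $E$. On this event, $Z_n=\sup_{0<\tau\le n}(b_{n-\lceil\tau\rceil}+S_\tau)$ belongs to $(b_n^\lambda,b_n^\lambda+3d]$. Hence $\PP(Z_n>b_n^\lambda+3d)\le\lambda_*-\delta$.

\step{Step 2: proof of \eqref{equi}.}
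Let $I=\lceil\eps n\rceil$ and $C=d/I$. For $\eps$ small and $n$ large, \eqref{line} gives $\Pi(C,I)\le18IM(d)/d\le\delta$. We claim that $b^\lambda_{n+i}\le b_n^\lambda+3d+Ci$ for $0\le i\le I$. Assume this for the indices below $i$. On the event that $\oS_k\le Ck$ for all $k\le I$, we have
\[
Z_{n+i}\le Ci+\max\{b_n^\lambda+3d,\ Z_n'\},
\]
where $Z_n'$ is the copy of $Z_n$ built from $S_{i+\cdot}-S_i$. By Step 1, $\PP(Z_{n+i}>b_n^\lambda+3d+Ci)\le\lambda_*$. The claim follows by induction, and $i=I$ gives \eqref{equi}.
\end{proof}

\subsection{Slowly varying tails}

\begin{proof}[{\bf Proof of Theorem \ref{explicit}(ii)}]
Karamata's theorem gives $M(r)\sim rH(r)\to\infty$ and $\int_{|y|\le r}y^2\,\nu(\mathrm dy)=o(r^2H(r))$. The function $\Psi(p)=1-\frac1\pi\int_0^\pi e^{-2p\sin^2\vartheta}\dd\vartheta$ increases from $0$ to $1$. Given $p>0$, choose $x_n\to\infty$ with $nH(x_n)\to p$.

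\step{Step 1: $\PP(\oS_n>x_n)\to\Psi(p)$.}
By Doob's inequality, the jumps of modulus at most $4x_n$ contribute $o(x_n)$ in probability, uniformly on $[0,n]$. The number $N$ of larger jumps is Poisson, with mean tending to $2p$. Since $n\nu([y/3,3y])\to0$ uniformly in $y\ge4x_n$, their moduli differ pairwise by a factor larger than $3$, with probability tending to one. In that case, each nonempty partial sum of these jumps has the sign of its largest term, and has modulus larger than $2x_n$.

Up to an event of vanishing probability, $\oS_n\le x_n$ therefore means that every large jump which sets a record in modulus is negative. If ties are broken at random, the $i$th jump is a record with probability $1/i$. These events are independent of each other and of the signs. Given $N$, all records are thus negative with probability
\[
\prod_{i=1}^N\Big(1-\frac1{2i}\Big)=\frac1\pi\int_0^\pi\cos^{2N}\vartheta\dd\vartheta.
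\]
Averaging over $N$ gives the limit $1-\Psi(p)$.

\step{Step 2: conclusion.}
If $\Psi(p)>\lambda_*$, then $b_n^\lambda\ge x_n$ for large $n$, because $Z_n\ge\oS_n$. If $\Psi(p)<\lambda_*$, we separate $k>\sigma n$ from $k\le\sigma n$ and use \eqref{line}:
\[
\Pi(x_n/n,n)\le\PP(\oS_n>\sigma x_n)+18nM(\sigma x_n)/x_n\longrightarrow\Psi(p)+18\sigma p.
\]
For small $\sigma$, the limit is below $\lambda_*$, and Lemma \ref{comp}(ii) gives $b_n^\lambda\le x_n$. Hence $nH(b_n^\lambda)\to\Psi^{-1}(\lambda_*)$. We conclude by Theorem \ref{main}(ii) and the slow variation of $H$.
\end{proof}

\section{The case \texorpdfstring{$s=\frac12$}{s=1/2}}\label{s5}

In this regime the relevant jumps occur on widely separated time scales, so a crossing is decided by a single jump.

\begin{lemma}\label{poisson}
Let $M$ be slowly varying. If $C,n\to\infty$ with $M(Cn)/C\to p\in(0,\infty)$, then $\Pi(C,n)\to1-e^{-p}$, and $\oS_n/(Cn)\to0$ in probability.
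\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{poisson}}]
For fixed $\sigma>0$, the mass of $\{\tau\le n,\ y>\sigma C\varphi(\tau)\}$ is
\begin{equation}\label{mass}
H(\sigma C)+\frac{M(\sigma Cn)-M(\sigma C)}{\sigma C}\longrightarrow\frac p\sigma.
\end{equation}
Fix $\eps\in(0,\frac14)$. Choose $\eta\in(0,\frac12)$ with $16\eta p\le\eps^3$, and set $r=\max\{1,2p/\eps\}$ and $A=1+r/\eps$. Call a jump \emph{large} if $\tau\le n$ and $|y|>\eta C\varphi(\tau)$. List the large jumps $(\tau_i,y_i)$ in chronological order.

\step{Step 1: separation of scales.}
Outside an event of probability at most $2\eps+o(1)$, the following hold:
\begin{itemize}
\item[(a)] the sum of the other jumps is at most $\eps C\varphi(\tau)$ in modulus, for all $\tau\le n$;
\item[(b)] $|y_i|\le rC\varphi(\tau_i)$ for all $i$;
\item[(c)] $A<\tau_i<n/A$ and $\tau_{i+1}>A\tau_i$ for all $i$.
\end{itemize}
Property (a) follows from Lemma \ref{above}(ii), and (b) from \eqref{mass}. For (c), the mean number of large jumps before time $A$ is at most $2AH(\eta C)\to0$. In a window $[\tau,A\tau]$ with $1\le\tau\le n$, the mean number is at most
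\[
\frac{2M(\eta Cn)}{\eta C}\sup_{x\ge\eta C}\Big(\frac{M(Ax)}{M(x)}-1\Big)\longrightarrow0.
\]
This covers the window $[n/A,n]$. Since the large jumps have bounded total mass, it also shows that the mean number of pairs with $\tau_i<\tau_j\le A\tau_i$ tends to zero.

\step{Step 2: the crossing event.}
Under (a)--(c), we have $\sum_{j<i}|y_j|\le rC\tau_i/(A-1)=\eps C\tau_i$. Thus $|S_\tau-y_i|\le2\eps C\tau$ from time $\tau_i$ until the next large jump, or until time $n$ for the last one.

If $y_i>(1+3\eps)C\tau_i$ for some $i$, then $S_{\tau_i}>(1+\eps)C\tau_i\ge C\lceil\tau_i\rceil$, and the event defining $\Pi(C,n)$ occurs. If $y_i\le(1-2\eps)C\tau_i$ for all $i$, then $S\le C\varphi$ on $[0,n]$, and it does not occur. By \eqref{mass},
\[
1-e^{-p/(1+3\eps)}-2\eps-o(1)\le\Pi(C,n)\le1-e^{-p/(1-2\eps)}+2\eps+o(1).
\]
Moreover, (a)--(c) give $\oS_n\le\eps Cn+rCn/(A-1)=2\eps Cn$. Letting $\eps\to0$ proves both claims.
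\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{explicit}(iii)}]
For $p>0$, set $C=R(n)/(pn)=M(R(n))/p$. Then $C\to\infty$. By slow variation, $M(C\lceil\eps n\rceil)/C\to p$ for every $\eps\in(0,1]$.

\step{Lower bound.}
If $p>|\ln(1-\theta)|$, then $\Pi(C,\lceil\eps n\rceil)>\theta$ for large $n$, by Lemma \ref{poisson}. Lemma \ref{comp}(iii) gives $b_n^\lambda\ge b_n\ge(1-\eps-o(1))R(n)/p$.

\step{Upper bound.}
If $p<|\ln(1-\theta)|$, then $\Pi(C,n)\le\theta$ for large $n$. Lemma \ref{comp}(ii) gives $b_n\le Cn$, so that $Z_n\le Cn+\oS_n$. By the second claim of Lemma \ref{poisson}, $b_n^\lambda\le(1+o(1))R(n)/p$.

Hence $b_n^\lambda\sim R(n)/|\ln(1-\theta)|$. Since $R$ is regularly varying of index $1$, Theorem \ref{main}(ii) completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor} for $s=\frac12$}]
Here $H(r)\asymp1/r$. Thus $M(r)=\int_1^ryJ(y)\dd y+O(1)\asymp\ln r$, and $M(r')-M(r)=O(\ln(r'/r))$ for $r'\ge r\ge1$. In particular, $M$ is slowly varying and unbounded, and $R(t)\asymp t\ln t$. It follows that
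\[
R(t)=tM(R(t))=t\big(M(t)+O(\ln\ln t)\big)\sim t\int_1^tyJ(y)\dd y,
\]
and Theorem \ref{explicit}(iii) applies. The half-Laplacian corresponds to $J(y)=1/(\pi y^2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BC} \'E. Bouin and J. Coville, \emph{Travelling waves in nonlocal reaction-dispersion equations with diffuse L\'evy measures}, arXiv:2503.20381.
\bibitem{BCL} \'E. Bouin, J. Coville and G. Legendre, \emph{Acceleration in integro-differential combustion equations}, preprint, 2021.
\bibitem{BCZ} \'E. Bouin, J. Coville and X. Zhang, \emph{Propagation rates in integro-differential equations of ignition type}, arXiv:2608.28450.
\bibitem{CDN} H. Chen, Y. Du and W. Ni, \emph{Precise propagation rates of the fractional Fisher-KPP equation with free boundaries}, arXiv:2610.12838.
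\bibitem{CGZ} J. Coville, C. Gui and M. Zhao, \emph{Propagation acceleration in reaction diffusion equations with anomalous diffusions}, Nonlinearity 34 (2021).
\bibitem{DFPS} A. De Masi, P. A. Ferrari, E. Presutti and N. Soprano-Loto, \emph{Hydrodynamics of the $N$-BBM process}, in Stochastic Dynamics Out of Equilibrium, Springer, 2019.
\bibitem{DN} Y. Du and W. Ni, \emph{Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries}, Math. Ann. 389 (2024).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GH} C. Gui and T. Huan, \emph{Traveling wave solutions to some reaction diffusion equations with fractional Laplacians}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
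\bibitem{MRS} A. Mellet, J.-M. Roquejoffre and Y. Sire, \emph{Existence and asymptotics of fronts in non local combustion models}, Commun. Math. Sci. 12 (2014).
\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s, \emph{Optimal estimates on the propagation of reactions with fractional diffusion}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2105.12800.
\end{thebibliography}

\end{document}
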